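\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wire}{\mathbf{W}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\Pbk}{\Psi_{\rm bk}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{{\scriptscriptstyle{(1)}}}
\newcommand{\zero}{{\scriptscriptstyle{(0)}}}
\newcommand{\shn}{\overset{\scriptscriptstyle{\H^n}}{\subset}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
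\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of the hierarchy of Plateau problems]{A short proof of the existence and convergence \\ of diffused interface soap films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Maggi, Novack and Restrepo on the minimizers of the Allen--Cahn energy under volume and homotopic spanning constraints: they exist, and they converge to wet soap films or to solutions of the Harrison--Pugh Plateau problem. Loss of volume at infinity is excluded by sliding a droplet until it slightly overlaps the film or the wire. The spanning condition is passed to the limit by a single lemma, based on a choice of signs. The proof uses no regularity of Allen--Cahn minimizers and no estimate on their Lagrange multipliers, and it gives existence for all values of the parameters.
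\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Soap films have $Y$-type and $T$-type singularities, while in low dimensions the limit interfaces of stable solutions to the Allen--Cahn equation are smooth \cite{TW}. Maggi, Novack and Restrepo \cite{MNR2} reconciled these two facts by minimizing the Allen--Cahn energy, at fixed volume, among densities whose superlevel sets span a wire frame. Their main result, \cite[Theorem 1.2]{MNR2}, says that this problem has minimizers in a certain range of parameters. It also says that the minimizers converge to wet or to dry soap films, according to whether the volume stays positive or vanishes with the width of the interface.

\medskip

Here we give a much shorter proof of that theorem, based on two observations. {\it First}, let a droplet overlap the film or the wire in a region of small volume $\eta$. Merging them saves an energy of order $\eta^{n/(n+1)}$, while enlarging the droplet to make up for the overlap costs only ${\rm O}(\eta)$. Hence it never pays to send volume to infinity. {\it Second}, the distance of a spanning density from its spanning level can be given a different sign on each region cut out by that level, at no cost in total variation. Spanning is thus recorded by the sign changes of a single function, and it passes to the limit by compactness in $BV$.

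\subsection{Three Plateau problems}
Throughout the paper $n\ge1$, the wire frame $\wire\subset\R^{n+1}$ is the closure of a non-empty bounded open set with smooth boundary, and $\Om=\R^{n+1}\setminus\wire$. We do not assume that $\Om$ is connected. We fix a {\bf spanning class} $\C$, that is, a family of smooth embeddings of $\SS^1$ into $\Om$ which is closed under smooth isotopies in $\Om$. A relatively closed set $S\subset\Om$ is {\bf $\C$-spanning} if it meets every curve of $\C$. The {\bf Plateau problem} of Harrison and Pugh \cite{HP,DGM} is
\[
\ell=\inf\big\{\H^n(S):\mbox{$S$ is relatively closed in $\Om$ and $\C$-spanning}\big\}\,,
\]
and we always assume $\ell<\infty$.

\medskip

The notion of $\C$-spanning set was extended to Borel sets in \cite{MNR1}; see Section \ref{section spanning}. Let $\mathcal K_{\rm B}$ be the class of pairs $(K,E)$ of Borel subsets of $\Om$ such that $E$ has locally finite perimeter in $\Om$ and $K$ contains $\H^n$-almost all of $\Om\cap\pa^*E$. Writing $E^\zero$ and $E^\one$ for the points of density $0$ and $1$ of $E$, we set
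\[
\mu_{K,E}=\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\cap E^\zero)\,.
\]
The {\bf capillarity problem with bulk spanning} \cite{MNR1}, a variant of the model of \cite{KMS}, is
\[
\Pbk(v)=\inf\big\{\mu_{K,E}(\Om):\mbox{$(K,E)\in\mathcal K_{\rm B}$, $|E|=v$, $K\cup E^\one$ is $\C$-spanning}\big\}\,,\qquad v\ge0\,.
\]

Finally, let $W\in C^{2,1}[0,1]$ be a non-degenerate double-well potential:\footnote{The vanishing of $W'$ at the wells is understood in \cite{MNR2}, where for example $W(t)\le C\,t^2$ is used.}
\[
W=W'=0<W''\ \mbox{ at $0$ and $1$}\,,\qquad W>0\ \mbox{ on $(0,1)$}\,,\qquad \int_0^1\sqrt W=1\,.
\]
Set $\Phi(t)=\int_0^t\sqrt W$ and $V=\Phi^{(n+1)/n}$. For $\e>0$ and $u$ with values in $[0,1]$, let
\[
{\rm ac}_\e(u)=\e\,|\nabla u|^2+\frac{W(u)}\e\,,\qquad \E_\e(u;A)=\frac12\int_A{\rm ac}_\e(u)\,,\qquad \V(u;A)=\int_AV(u)\,.
\]
We omit $A$ when it is the whole domain of $u$. Given $\de\in(1/2,1]$, we call $u\in W^{1,2}_\loc(\Om;[0,1])$ {\bf $\de$-spanning} if $\{u^*\ge t\}$ is $\C$-spanning for every $t\in(1/2,\de)$, where $u^*$ is the precise representative of $u$. The {\bf Allen--Cahn Plateau problem} of \cite{MNR2} is
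\[
\Upsilon(v,\e,\de)=\inf\big\{\E_\e(u):\mbox{$u$ is $\de$-spanning, $\V(u)=v$}\big\}\,.
\]

\subsection{Main result}

\begin{theorem}\label{theorem main}
Let $\wire$, $\C$ and $W$ be as above, with $\ell<\infty$.

\medskip

\noindent{\bf (i) Existence of minimizers:} For all $v>0$, $\e>0$ and $\de\in(1/2,1]$, the problem $\Upsilon(v,\e,\de)$ has a minimizer. For each minimizer $u$ there is $\lambda\in\R$ such that
\begin{equation}\label{EL}
\int_\Om{\rm ac}_\e(u)\,\Div X-2\,\e\,\nabla u\cdot\nabla X[\nabla u]=\lambda\int_\Om V(u)\,\Div X
\end{equation}
for every $X\in C^\infty_c(\R^{n+1};\R^{n+1})$ tangent to $\pa\Om$.

\medskip

\noindent{\bf (ii) Convergence to wet films:} Let $u_j$ minimize $\Upsilon(v_j,\e_j,\de_j)$, where $v_j\to v_0>0$, $\e_j\to0$ and $\de_j\to1$. Then $\Upsilon(v_j,\e_j,\de_j)\to\Pbk(v_0)$. Moreover, there is a minimizer $(K,E)$ of $\Pbk(v_0)$ such that, along a subsequence, $u_j\to1_E$ in $L^1(\Om)$ and
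\[
\tfrac12\,{\rm ac}_{\e_j}(u_j)\,\L^{n+1}\mres\Om\weakstar\mu_{K,E}\qquad\mbox{as Radon measures in $\Om$}\,.
\]

\noindent{\bf (iii) Convergence to dry films:} Let $u_j$ minimize $\Upsilon(v_j,\e_j,\de_j)$, where $v_j\to0$, $\e_j/v_j\to0$ and $\de_j\to\de_0\in[1/2,1]$. Then $\Upsilon(v_j,\e_j,\de_j)\to2\,\Phi(\de_0)\,\ell$. Moreover, there is a minimizer $S$ of $\ell$ such that, along a subsequence,
\[
\tfrac12\,{\rm ac}_{\e_j}(u_j)\,\L^{n+1}\mres\Om\weakstar2\,\Phi(\de_0)\,\H^n\mres S\qquad\mbox{as Radon measures in $\Om$}\,.
\]

\noindent{\bf (iv) Equipartition of energy:} In both (ii) and (iii),
\[
\lim_{j\to\infty}\e_j\int_\Om|\nabla u_j|^2=\lim_{j\to\infty}\frac1{\e_j}\int_\Om W(u_j)\,.
\]
\end{theorem}

In \cite[Theorem 1.2]{MNR2}, existence is asserted in a ``soap film regime'' ${\rm SFR}(\tau_0,\tau_1)$. For $\wire$ of unit diameter this means $v\le\tau_0$, $\e\le\tau_1v$ and $\min\{1-\de,v\}\le\tau_1$, with $\tau_1$ small in terms of $\tau_0$ and the data. Theorem \ref{theorem main} contains that statement, and shows that no restriction is needed.

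\subsection{Earlier proofs and the origin of the ideas}
The longest part of the proof in \cite{MNR2} concerns existence at small volume. There, the Lagrange multipliers are shown to satisfy $\e\,\lambda\to0$, by means of Almgren's regularity theorem \cite{Almgren} and two blow-ups. This allows one to describe the escaping volume through the diffused isoperimetric theory of \cite{MR}, and to bring it back as a half-bubble on a dry portion of the wire. Novack, Restrepo and Skorobogatova \cite[Theorem 1.2]{NRS} later proved existence for $\de=1$ and all $v$ and $\e$, with general potentials and general compact wires. Their energy comparison relies on the Lipschitz regularity of minimizers, which they derive from a frequency formula. Theorem \ref{theorem droplet} below replaces both arguments in the present setting. It does not give the multiplier estimate or the regularity, which are not part of Theorem \ref{theorem main}.

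Bringing escaped volume back to the wire is an idea of \cite{MNR1,MNR2}. Strict subadditivity as a criterion for compactness is due to Lions \cite{Lions}, and playing an isoperimetric gain against a linear cost goes back to \cite{Almgren}. The point here is to apply that comparison to the {\it overlap} of the droplet with the film, so that nothing has to be known about the shape of either.

\medskip

In \cite{MNR2} there are two closure theorems for spanning densities, one for fixed $\e$ and one for $\e\to0$. Both are deduced from closure theorems for sets proved in \cite{MNR1}. Our Theorem \ref{theorem closure} covers the two cases at once and is proved from the definition. Cutting a density along an essential partition and using lower semicontinuity is taken from \cite{MNR2}. We add a random choice of signs, as in the classical averaging argument for large cuts in a graph, and this removes the need for limits of partitions.

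Our upper bound is the usual distance function construction \cite{Modica}, combined with the device from \cite{MNR2} of moving the film off the wire. In place of the formula of \cite{Villa} for the outer Minkowski content, we subtract the inner part from the two-sided content, in the spirit of \cite{ACV}. From \cite{MNR1} we use only the three facts listed in Theorem \ref{theorem MNR1}, which concern sets and are also inputs of \cite{MNR2}. No result of \cite{MNR2} or \cite{NRS} is used.

\subsection{Organization of the paper}
Section \ref{section spanning} collects the background. Section \ref{section closure} contains the closure theorem, and Section \ref{section recovery} the approximation of wet and dry films. In Section \ref{section droplet} we prove the droplet inequality and two consequences of it. Theorem \ref{theorem main} is proved in Section \ref{section proof}.

\section{Measure theoretic homotopic spanning}\label{section spanning}

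\subsection{Notation}
We write $A\shn B$ if $\H^n(A\setminus B)=0$, and $\pa^eE=\R^{n+1}\setminus(E^\zero\cup E^\one)$. The approximate upper limit of a function $w$ is $\bar w(x)=\inf\{t:x\in\{w>t\}^\zero\}$. If $w\in W^{1,1}_\loc$, then its approximate limit $w^*$ exists, and equals $\bar w$, at $\H^n$-a.e.\ point. For standard facts on $BV$ functions we refer to \cite{AFP}. If $\mu$ is a Radon measure and $\theta^n_*(\mu)(x)=\liminf_{r\to0}\mu(B_r(x))/\omega_nr^n$, then by \cite[Theorem 2.56]{AFP}
\begin{equation}\label{density}
\mu\ge c\,\H^n\mres\{\theta^n_*(\mu)\ge c\}\qquad\forall c>0\,.
\end{equation}

Unless otherwise stated, $C$ and $c$ denote positive constants depending only on $n$, $W$ and $\wire$. The assumptions on $W$ give, on $[0,1]$,
\begin{equation}\label{potentials}
c\,t^2\le\Phi(t)\le C\,t^2\,,\qquad W(t)\le C\,t^2\,,\qquad V'(t)\le C\,t^{1+2/n}\,,\qquad \Phi\le C\,(W+V)\,,
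\end{equation}
and $V(t)\le C\,t^{2/n}\,W(t)$ on $[0,1/2]$. In particular, a density with finite energy and volume is in $W^{1,2}$, with norm controlled by $\e$, $\E_\e(u)$ and $\V(u)$. We shall often use the Modica--Mortola identity
\begin{equation}\label{MM}
\tfrac12\,{\rm ac}_\e(u)=|\nabla\Phi(u)|+\tfrac12\,\Big(\sqrt\e\,|\nabla u|-\sqrt{W(u)/\e}\Big)^2\,.
\end{equation}

\subsection{Spanning for Borel sets}
A {\bf tube} is a set $T=\Xi(\SS^1\times B_1^n)$, where $\Xi:\SS^1\times\cl B_1^n\to\Om$ is a smooth embedding with $\Xi(\cdot,0)\in\C$. Its slices are $T[s]=\Xi(\{s\}\times B_1^n)$, for $s\in\SS^1=\R/2\pi\mathbb Z$. Following \cite{MNR1}, a Borel set $S\subset\Om$ is {\bf $\C$-spanning} if, for every tube $T$ and a.e.\ $s$,
\begin{equation}\label{spanning}
\begin{gathered}
\mbox{$\H^n$-a.e.\ $x\in T[s]$ lies in $\pa^eG$ for some Borel set $G\subset T$}\\
\mbox{such that $T\cap\pa^eG\shn S\cup T[s]$}\,.
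\end{gathered}
\end{equation}
The set $G$ may depend on $x$. (In the language of \cite{MNR1}, $S\cup T[s]$ essentially disconnects $T$ into $\{G,T\setminus G\}$.) Clearly, if $S$ is $\C$-spanning and $S\shn S'$, then $S'$ is $\C$-spanning. The property is also preserved by flows of smooth compactly supported vector fields tangent to $\pa\Om$, since these map tubes to tubes and preserve essential boundaries and $\H^n$-null sets.

\begin{theorem}[{\cite[Theorems A.1, 2.1, 1.5, 6.1 and Lemma 2.2]{MNR1}}]\label{theorem MNR1}
\

\noindent{\bf (a):} For relatively closed sets, the two definitions of $\C$-spanning agree.

\noindent{\bf (b):} If $T$ is a tube and $N\subset T$ is a Borel set with $\H^n(N)<\infty$, then there is a countable partition $\{U_i\}_i$ of $T$, modulo Lebesgue null sets, such that $T\cap\pa^eU_i\shn N$, $\sum_iP(U_i;T)\le2\,\H^n(N)$, and no $U_i$ has a Borel subset $G$ with $0<|G|<|U_i|$ and $U_i^\one\cap\pa^eG\shn N$.

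\noindent{\bf (c):} For every $v\ge0$, $\Pbk(v)$ is finite and has a minimizer $(K,E)$ with $K$ countably $\H^n$-rectifiable. Moreover $\Pbk(0)=2\,\ell$, and every $\C$-spanning Borel set of measure $\ell$ is $\H^n$-equivalent to a minimizer of $\ell$.
\end{theorem}

The partition in (b) is called the essential partition of $T$ induced by $N$. If $G\subset T$ and $T\cap\pa^eG\shn N$, then (b), applied to $G\cap U_i$, shows that $G$ is a union of some of the $U_i$, up to a null set. Hence
\begin{equation}\label{atoms}
T\cap\pa^eG\shn N\qquad\Longrightarrow\qquad \pa^eG\cap U_i^\one=\varnothing\quad\forall i\,.
\end{equation}
We also recall from \cite[Theorem 4.17]{AFP} that $\H^n$-a.e.\ point of $T$ lies either in some $U_i^\one$, or in $\pa^*U_i\cap\pa^*U_k$ for exactly one pair $i<k$.

\section{A closure theorem for spanning densities}\label{section closure}

\begin{theorem}\label{theorem closure}
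Let $w_j\in W^{1,1}_\loc(\Om;[0,1])$ and $a_j\to a>0$, with $\{w_j^*\ge a_j\}$ $\C$-spanning for every $j$. If $w_j\to w$ in $L^1_\loc(\Om)$ and $|\nabla w_j|\,\L^{n+1}\weakstar\mu$ as Radon measures in $\Om$, then
\[
S=\big\{x\in\Om:2\,\bar w(x)+\theta^n_*(\mu)(x)\ge2\,a\big\}
\]
is $\C$-spanning.
\end{theorem}

\begin{proof}
Let $F=\{\bar w\ge a\}\subset S$ and fix a tube $T$. For a.e.\ $s$, property \eqref{spanning} holds for all the sets $\{w_j^*\ge a_j\}$, we have $\mu(\cl T[s])=0$, and $T[s]\cap F\shn F^\one$ by Fubini's theorem. Fix such an $s$. We write $T_h=\Xi((s,s+h)\times B_1^n)$, and denote by $f^\pm$ the two traces on $T[s]$ of a function $f\in BV(T)$.

Let $\G$ be the family of Borel sets $G\subset T$ with $T\cap\pa^eG\shn S\cup T[s]$. Choose a countable subfamily $\{G_k\}_k$ which maximizes $\H^n(T[s]\cap\bigcup_k\pa^eG_k)$, and set $A=T[s]\setminus\bigcup_k\pa^eG_k$. We have to prove that $\H^n(A)=0$. By maximality,
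\begin{equation}\label{maximal}
\H^n(A\cap\pa^eG)=0\qquad\forall G\in\G\,.
\end{equation}
Every point of $\Om\setminus F$ belongs to $F^\zero$, so $F\cap T_\pi\in\G$. The essential boundary of this set contains $T[s]\cap F^\one$. Hence $\H^n(A\cap F)=0$.

\medskip

\noindent{\it Step one}: We construct $b_j\to a$ and $f_j\in BV(T)$ such that
\begin{equation}\label{fj}
|f_j|=(b_j-w_j)_+\,,\qquad |Df_j|\le|\nabla w_j|\,\L^{n+1}\ \mbox{ on $T\setminus T[s]$}\,,\qquad \int_Af_j^+f_j^-\,d\H^n\le0\,.
\end{equation}
By the coarea formula, pick $b_j\in(a_j-1/j,a_j)$ so that $L=\{w_j<b_j\}$ has finite perimeter in $T$. Then $z=(b_j-w_j)_+$ satisfies $z^*=0$ $\H^n$-a.e.\ on $T\cap\pa^eL$. Let $\{U_i\}_i$ be the essential partition of $T$ induced by $N=(T\cap\pa^eL)\cup T[s]$.

Consider $x\in T[s]$ with $z^*(x)>0$, so that $x\in L^\one$. For $\H^n$-a.e.\ such $x$ there is $G\subset T$ with $x\in\pa^eG$ and $T\cap\pa^eG\shn\{w_j^*\ge a_j\}\cup T[s]$. Since $L^\one$ is disjoint from $\{w_j^*\ge a_j\}$,
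\[
x\in T\cap\pa^e(G\cap L)\subset T\cap\big(\pa^eL\cup(L^\one\cap\pa^eG)\big)\shn N\,.
\]
By \eqref{atoms}, $x$ lies in no $U_i^\one$. Therefore, at $\H^n$-a.e.\ point of $T[s]\cap\{z^*>0\}$, the two sides of $T[s]$ are occupied by two {\it different} elements of the partition.

Given signs $\sigma_i\in\{-1,1\}$, let $g=\sum_i\sigma_i1_{U_i}\in BV(T)$ and $f_j=z\,g$. The product rule gives $Df_j=g\,\nabla z\,\L^{n+1}+z^*Dg$. Here $Dg\ll\H^n\mres N$, so $z^*Dg$ is concentrated on $T[s]$. This proves the first two properties in \eqref{fj}. Moreover,
\[
\int_Af_j^+f_j^-\,d\H^n=\sum_{i<k}\sigma_i\,\sigma_k\int_{A\cap\pa^*U_i\cap\pa^*U_k}(z^*)^2\,d\H^n\,,
\]
and the series converges absolutely. If the $\sigma_i$ are independent and uniformly distributed, the right-hand side has mean zero. So it is non-positive for some choice of signs.

\medskip

\noindent{\it Step two}: We pass to the limit. The $f_j$ are bounded by $1$, so by \eqref{fj} they are bounded in $BV(T)$. Along a subsequence, $f_j\to f$ in $L^1(T)$, with $|f|=(a-w)_+$ and $|Df|\le\mu$ on $T\setminus T[s]$. For small $h$, the trace inequality in $T_h$ gives
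\[
\int_{T[s]}|f_j^+-f^+|\,d\H^n\le C_T\,\Big\{\frac1h\int_{T_h}|f_j-f|+|Df_j|(T_h)+|Df|(T_h)\Big\}\,.
\]
The upper limit in $j$ is at most $2\,C_T\,\mu(\cl T_h)$, which tends to $0$ with $h$. The same holds on the other side of $T[s]$. Thus both traces converge in $L^1$, and
\begin{equation}\label{negative}
\int_Af^+f^-\,d\H^n\le0\,.
\end{equation}

\noindent{\it Step three}: We conclude by looking at $G=\{f>0\}$. At $\H^n$-a.e.\ $x\in T\setminus F$, the function $f$ has one-sided approximate limits across some hyperplane, which may coincide \cite[Theorem 3.78]{AFP}. Since $|f|=(a-w)_+$, both have modulus at least $a-\bar w(x)>0$. So $x\in\pa^eG$ if and only if they have opposite signs. In that case, if $x\notin T[s]$, lower semicontinuity of the total variation under blow-up gives
\[
\theta^n_*(\mu)(x)\ge\theta^n_*(|Df|)(x)\ge2\,(a-\bar w(x))\,,
\]
that is, $x\in S$. This proves that $G\in\G$. By \eqref{maximal} and $\H^n(A\cap F)=0$, it follows that $f^+f^->0$ $\H^n$-a.e.\ on $A$. Now \eqref{negative} gives $\H^n(A)=0$.
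\end{proof}

\section{Diffused interface approximation of wet and dry films}\label{section recovery}

In this section we approximate the minimizers of $\Pbk(v)$ by spanning densities. We do not try to match the volume exactly, since any deficit will be made up in Section \ref{section droplet}.

\begin{theorem}\label{theorem recovery}
Let $v\ge0$, $\eta>0$ and $\alpha\in(1/2,1]$, with $\alpha=1$ if $v>0$. Then there are $\alpha$-spanning densities $u_\e$ such that, as $\e\to0$,
\[
\limsup\E_\e(u_\e)\le\Phi(\alpha)\,\Pbk(v)+\eta\,,\qquad \V(u_\e)=v'+{\rm O}(\e)\,,
\]
where $v'=0$ if $v=0$, and $v'\in(v-\eta,v)$ if $v>0$.
\end{theorem}

We need two lemmas. The first is a standard use of the monotonicity formula, and is essentially contained in \cite{MNR1}.

\begin{lemma}\label{lemma good pair}
For every $v\ge0$ there are disjoint bounded sets $K,E\subset\Om$ with the following properties. The set $K$ is relatively closed and countably $\H^n$-rectifiable; $E$ is open, with $|E|=v$ and $\Om\cap\pa E\subset K$; $K\cup E$ is $\C$-spanning; $2\,\H^n(K)-P(E;\Om)=\Pbk(v)$; and, for some $c_0>0$,
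\begin{equation}\label{lower density}
\H^n(K\cap B_r(x))\ge c_0\,r^n\qquad\forall x\in K\,,\ r<\min\{1,\dist(x,\wire)\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $(K_0,E_0)$ be given by Theorem \ref{theorem MNR1}-(c), and let $\mu=\mu_{K_0,E_0}$. Flows preserve spanning, so the Lagrange multiplier rule gives $\lambda\in\R$ with
\[
\int\mathrm{div}^{K_0}X\,d\mu=\lambda\int_{\Om\cap\pa^*E_0}X\cdot\nu_{E_0}\,d\H^n\qquad\forall X\in C^\infty_c(\Om;\R^{n+1})\,.
\]
(If no such $X$ changes the volume to first order, then $1_{E_0}$ is locally constant in $\Om$, every flow preserves the volume, and we take $\lambda=0$.) Thus $\mu$ is the weight of an integral varifold with mean curvature at most $|\lambda|$. By the monotonicity formula \cite[\S17]{Simon}, $\mu(B_r(x))\ge e^{-|\lambda|r}\omega_nr^n$ for $x\in K:=\Om\cap\spt\mu$ and $r<\dist(x,\wire)$. By \eqref{density}, $K$ is $\H^n$-equivalent to $(\Om\cap\pa^*E_0)\cup(K_0\cap E_0^\zero)$. This gives rectifiability, the formula for $\Pbk(v)$, and \eqref{lower density}.

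The function $1_{E_0}$ is a.e.\ constant on each component of $\Om\setminus K$. Let $E$ be the union of the components where it equals $1$. Then $|E\Delta E_0|=0$, $\Om\cap\pa E\subset K$, and $K_0\cup E_0^\one\shn K\cup E$. Finally, $K$ is bounded by \eqref{lower density} and $\H^n(K)<\infty$, and then $E$ is bounded since $|E|<\infty$.
\end{proof}

\begin{lemma}\label{lemma profile}
Let $K'\subset\R^{n+1}$ be compact and countably $\H^n$-rectifiable. Suppose that there are a Radon measure $\nu\ll\H^n$ and $c_0>0$ with $\nu(B_r(x))\ge c_0\,r^n$ for all $x\in K'$ and $r<1$. Let $A$ and $E$ be open, with $E$ bounded and $A\cap\pa E\subset K'$. Let $\eta>0$ and $\alpha\in(0,1]$, with $\alpha=1$ if $E\ne\varnothing$. Then there are locally Lipschitz functions $u_\e:A\to[0,1]$ with $u_\e\ge\alpha$ on $A\cap K'$, $u_\e=1$ on $A\cap E$, $|\{u_\e\ne1_E\}|={\rm O}(\e)$, and
\[
\limsup_{\e\to0}\E_\e(u_\e;A)\le2\,(\Phi(\alpha)+\eta)\,\H^n(K')-P(E;A)\,.
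\]
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,K')$. The assumptions on $K'$ are those of the Minkowski content theorem \cite[Theorem 2.104]{AFP}, which gives
\begin{equation}\label{minkowski}
F_\e(s):=\frac{|\{d\le\e\,s\}|}\e\to2\,\H^n(K')\,s\qquad\mbox{as $\e\to0$, for all $s\ge0$}\,.
\end{equation}
Let $q$ solve $q'=-\sqrt{W(q)+\eta^2}$ with $q(0)=\alpha$, up to the time $s_0$ at which it vanishes, and let $q=0$ afterwards. Set $p_\e=q(d/\e)$. Since $|\nabla d|=1$ a.e.\ on $\{d>0\}$, \eqref{minkowski} yields
\begin{equation}\label{two sided}
\begin{split}
\lim_{\e\to0}\E_\e(p_\e;\R^{n+1})&=\lim_{\e\to0}\int_0^{s_0}\frac{(q')^2+W(q)}2\,dF_\e=\H^n(K')\int_0^{s_0}\big((q')^2+W(q)\big)\\
&\le2\,\H^n(K')\int_0^\alpha\sqrt{W+\eta^2}\le2\,(\Phi(\alpha)+\eta)\,\H^n(K')\,.
\end{split}
\end{equation}
As $p_\e=1$ on $A\cap\pa E$, the functions $u_\e=\max\{p_\e,1_E\}$ and $(1-\Phi(p_\e))\,1_E$ are locally Lipschitz in $A$. By \eqref{minkowski}, they differ from $1_E$ only on a set of measure ${\rm O}(\e)$. Applying \eqref{MM} and lower semicontinuity to the second one, we get $\liminf\E_\e(p_\e;A\cap E)\ge P(E;A)$. Since $\E_\e(u_\e;A)=\E_\e(p_\e;A\setminus E)$, it remains to subtract this from \eqref{two sided}.
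\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem recovery}]
Let $(K,E)$ be as in Lemma \ref{lemma good pair}. The set $K\cup E$ is relatively closed in $\Om$, so by Theorem \ref{theorem MNR1}-(a) it meets every curve of $\C$.

\medskip

\noindent{\it Step one}: If $v>0$, we lower the volume. Take a small ball $B$ with $\cl B\subset E$ and replace $(K,E)$ by $(K\cup\pa B,E\setminus\cl B)$. This removes $B$ from $K\cup E$, and the result still meets every $\g\in\C$. Otherwise some $\g\in\C$ would meet $B$ but not $\pa B$, and so would lie in $B$. Shrinking $\g$ by homotheties towards an arbitrary point of $B$, we would find that every closed $\C$-spanning set contains $B$, against $\ell<\infty$.

The estimate \eqref{lower density} survives with another constant. For $B$ small enough we have, in both cases $v>0$ and $v=0$,
\[
2\,\Phi(\alpha)\,\H^n(K)-P(E;\Om)<\Phi(\alpha)\,\Pbk(v)+\eta\,,
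\]
where $|E|\in(v-\eta,v)$ if $v>0$, and $E=\varnothing$ if $v=0$.

\medskip

\noindent{\it Step two}: We move away from the wire. Let $g_t$ be the flow of a smooth compactly supported vector field which equals the inner unit normal of $\Om$ on $\pa\Om$. For $t>0$, the set $A_t=g_t(\Om)$ has positive distance from $\wire$. By \eqref{lower density}, Lemma \ref{lemma profile} applies to $A_t$, $E$, $K'=K\cap\cl A_t$ and $\nu=\H^n\mres K$, with any $\eta'>0$ in place of $\eta$. Call $\tilde u_\e$ the resulting functions, and set $u_\e=\tilde u_\e\circ g_t$ on $\Om$.

If $\g\in\C$, then $g_t\circ\g\in\C$, so $g_t\circ\g$ meets $A_t\cap(K\cup E)$. Hence the relatively closed set $\{u_\e\ge\alpha\}$ meets $\g$, and $u_\e$ is $\alpha$-spanning. A change of variables gives
\[
\limsup_{\e\to0}\E_\e(u_\e)\le(1+C\,t)\,\big\{2\,(\Phi(\alpha)+\eta')\,\H^n(K)-P(E;A_t)\big\}\,,
\]
and $\V(u_\e)=v'+{\rm O}(\e)$ with $v'=|g_t^{-1}(E\cap A_t)|$. As $t\to0$ we have $P(E;A_t)\to P(E;\Om)$ and $v'\to|E|$. So it suffices to fix $t$ and $\eta'$ small enough.
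\end{proof}

\section{Attaching a droplet to a film}\label{section droplet}

\subsection{The droplet inequality}
For $m>0$, consider the diffused and the sharp isoperimetric profiles
\begin{gather*}
\Theta(m,\e)=\inf\big\{\E_\e(b):b\in W^{1,2}(\R^{n+1};[0,1])\,,\ \V(b)=m\big\}\,,\\
I(m)=(n+1)\,\omega_{n+1}^{1/(n+1)}\,m^{n/(n+1)}\,.
\end{gather*}
We only need three elementary upper bounds:
\begin{equation}\label{Theta}
\begin{gathered}
\Theta(m,\e)\le\max\{1,m/m'\}\,\Theta(m',\e)\,,\qquad \Theta(m,\e)\le C\,m^{n/(n+1)}\,,\\
\limsup_{\e\to0}\Theta(m,\e)\le I(m)\,.
\end{gathered}
\end{equation}
The first holds because a dilation by $\rho$ multiplies the volume by $\rho^{n+1}$, and the energy by at most $\max\{1,\rho^{n+1}\}$. In particular, $\Theta$ is non-decreasing in $m$. For the second, take $b=t\,(1-\dist(\cdot,B_\rho)/\e)_+$, where either $\rho=\e$ and $t\le1$, or $\rho\ge\e$ and $t=1$. By \eqref{potentials}, $\E_\e(b)\le C\,t^2\rho^n$ and $\V(b)\ge c\,(t^2\rho^n)^{(n+1)/n}$, and $t^2\rho^n$ takes all positive values. The third is Lemma \ref{lemma profile} with $A=\R^{n+1}$, $E$ a ball of volume $m$, and $K'=\pa E$.

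\begin{theorem}[Droplet inequality]\label{theorem droplet}
For every $M\ge1$ there is $\kappa=\kappa(M,n,W,\wire)>0$ with the following property. If $\e\le M$, $m\in[1/M,M]$, and $u$ is $\de$-spanning with finite energy and volume, then
\[
\Upsilon\big(\V(u)+m,\e,\de\big)\le\E_\e(u)+\Theta(m,\e)-\kappa\,.
\]
\end{theorem}

\begin{proof}
In this proof constants may also depend on $M$. Let $b$ be a competitor for $\Theta(m,\e)$ with $\E_\e(b)\le\Theta(m,\e)+1\le C$. By the P\'olya--Szeg\H{o} inequality \cite{BZ} we can take $b$ radially non-increasing. For $\beta\le1/2$ we have $\V(b;\{b\le\beta\})\le C\,\beta^{2/n}\int W(b)\le C\,\beta^{2/n}$. Fix $\beta$ so that this is at most $1/(2M)$. Then $\{b>\beta\}$ is a ball of volume at least $1/(2M)$. Fix also a ball $B_r(x_0)\subset\wire$ with $|B_r|\le1/(2M)$.

Given $0<\eta<V(\beta)\,|B_r|$, we enlarge $b$ and center it at a point $x$:
\[
b_x(y)=b\Big(\frac{y-x}\rho\Big)\,,\qquad\rho^{n+1}=1+\frac\eta m\,.
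\]
Then $\V(b_x)=m+\eta$ and $\E_\e(b_x)\le\E_\e(b)+C\,\eta$. The volume of the overlap,
\[
\omega(x)=\V(b_x;\wire)+\V(\min\{u,b_x\};\Om)\,,
\]
is continuous in $x$, tends to $0$ as $|x|\to\infty$, and satisfies $\omega(x_0)\ge V(\beta)\,|B_r|>\eta$. Choose $x$ with $\omega(x)=\eta$, and let $h=\max\{u,b_x\}$ on $\Om$. Since $h\ge u$, the density $h$ is $\de$-spanning. Moreover,
\begin{align*}
\V(h)&=\V(u)+\V(b_x)-\omega(x)=\V(u)+m\,,\\
\E_\e(h)&=\E_\e(u)+\E_\e(b_x)-\big\{\E_\e(b_x;\wire)+\E_\e(\min\{u,b_x\};\Om)\big\}\,.
\end{align*}

To bound the last term, let $D$ be either $\Om$ or the interior of $\wire$, and let $\zeta:D\to[0,1]$ have finite energy and volume. We apply the embedding $W^{1,1}(D)\subset L^{(n+1)/n}(D)$ to $\Phi(\zeta)$. By \eqref{MM} and $\Phi\le C\,(W+V)$,
\[
\V(\zeta;D)^{n/(n+1)}\le C\int_D\big(|\nabla\Phi(\zeta)|+\Phi(\zeta)\big)\le C\,\big(\E_\e(\zeta;D)+\V(\zeta;D)\big)\,.
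\]
Adding this inequality for the two parts of the overlap, we see that the term in braces is at least $c\,\eta^{n/(n+1)}-\eta$. Hence
\[
\Upsilon\big(\V(u)+m,\e,\de\big)\le\E_\e(u)+\E_\e(b)-\big(c\,\eta^{n/(n+1)}-C\,\eta\big)\,.
\]
Fix $\eta$ so small that the last bracket is positive, and take the infimum over $b$.
\end{proof}

Since $M$ is arbitrary, Theorem \ref{theorem droplet} and \eqref{Theta} give, for all $v,\e>0$ and with $C=C(n,W)$,
\begin{equation}\label{refill}
\Upsilon(v,\e,\de)\le\E_\e(u)+C\,\big(v-\V(u)\big)^{n/(n+1)}\qquad\mbox{if $u$ is $\de$-spanning and $\V(u)\le v$}\,.
\end{equation}

\subsection{Two consequences}

\begin{corollary}[Energy upper bounds]\label{corollary upper}
Let $v_j\to v_0\ge0$, $\e_j/v_j\to0$ and $\de_j\to\de_0$, with $\de_0=1$ if $v_0>0$. Then
\begin{align}\label{upper}
\limsup_{j\to\infty}\Upsilon(v_j,\e_j,\de_j)&\le\Phi(\de_0)\,\Pbk(v_0)\,,\\ \label{strict upper}
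\limsup_{j\to\infty}\Upsilon(v_j,\e_j,\de_j)&<\Pbk(v_0-m)+I(m)\qquad\mbox{whenever $0<m\le v_0$}\,.
\end{align}
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem recovery} with $v=v_0$ and $\alpha=\min\{1,\de_0+\eta\}$. For large $j$, the density $u_{\e_j}$ is $\de_j$-spanning and $0<v_j-\V(u_{\e_j})<\eta$. When $v_0=0$, this is where $\e_j/v_j\to0$ is used. By \eqref{refill}, the upper limit is at most $\Phi(\alpha)\,\Pbk(v_0)+\eta+C\,\eta^{n/(n+1)}$. Letting $\eta\to0$ gives \eqref{upper}.

Next, apply Theorem \ref{theorem recovery} with $v=v_0-m$, $\alpha=1$ and $\eta<1$. For large $j$ we have $m/2<v_j-\V(u_{\e_j})<m+\eta$. By Theorem \ref{theorem droplet} and \eqref{Theta}, the upper limit is at most $\Pbk(v_0-m)+\eta+I(m+\eta)-\kappa$, with $\kappa>0$ independent of $\eta$. This gives \eqref{strict upper}.
\end{proof}

The second consequence is needed only to get convergence in $L^1(\Om)$, rather than in $L^1_\loc(\Om)$, in Theorem \ref{theorem main}-(ii). Energy and volume alone do not control $\int_\Om u$, since $\Om$ is unbounded and $W$ and $V$ are superlinear at $0$.

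\begin{corollary}[Tails of minimizers]\label{corollary tails}
If $u$ minimizes $\Upsilon(v,\e,\de)$, then for every Borel set $A\subset\Om$
\[
\int_Au\le C\,\V(u;A)+C\,\e\,\big(\E_\e(u)+\e^n\big)\,.
\]
\end{corollary}

\begin{proof}
Fix $\beta_0\le1/4$ such that $W'(t)\ge c\,t$ on $[0,\beta_0]$. For $0<\beta\le\beta_0$ set $\tau=\sqrt\beta$ and
\[
k_\beta(t)=(\min\{t,\beta-t\})_+\,,\qquad D(\beta)=\e\int_{\{u<\beta\}}|\nabla u|^2\,,\qquad J(\beta)=\int_\Om u\,k_\beta(u)\,.
\]
The density $\tilde u=u-\tau\,k_\beta(u)$ lies between $u/2$ and $u$, and equals $u$ where $u\ge\beta$. So it is $\de$-spanning. Its gradient is $(1-\tau)\nabla u$ on $\{u<\beta/2\}$ and $(1+\tau)\nabla u$ on $\{\beta/2<u<\beta\}$. Using $W'(t)\ge c\,t$ and \eqref{potentials}, we find
\begin{gather*}
2\,\E_\e(\tilde u)-2\,\E_\e(u)\le(2\,\tau+\tau^2)\,D(\beta)-4\,\tau\,D(\beta/2)-c\,\tau\,J(\beta)/\e\,,\\
0\le v-\V(\tilde u)\le C\,\tau\,\beta^{2/n}\,J(\beta)\,.
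\end{gather*}
By \eqref{refill} and Young's inequality, with the same $c$,
\[
2\,\E_\e(u)-2\,\E_\e(\tilde u)\le C\,\big(\tau\,J(\beta)/\e\big)^{n/(n+1)}\,(\e^n\beta^2)^{1/(n+1)}\le\frac c2\,\tau\,J(\beta)/\e+C\,\e^n\beta^2\,.
\]
Add the two energy inequalities and divide by $2\,\tau\,\beta$. With $Q(\beta)=D(\beta)/\beta$ we obtain
\[
Q(\beta/2)+\frac c{4\,\e}\,\frac{J(\beta)}\beta\le(1+\sqrt\beta)\,Q(\beta)+C\,\e^n\sqrt\beta\,.
\]
We use this with $\beta_i=2^{-i}\beta_0$, $i\ge0$. Since $\sum_i\sqrt{\beta_i}<\infty$, iteration gives $\sup_iQ(\beta_i)\le C\,(\E_\e(u)+\e^n)$. Summing over $i$ then gives $\sum_iJ(\beta_i)/\beta_i\le C\,\e\,(\E_\e(u)+\e^n)$. Finally $k_\beta(t)/\beta=\min\{2t/\beta,1\}-\min\{t/\beta,1\}$, so the sum telescopes:
\[
\sum_{i\ge0}\frac{J(\beta_i)}{\beta_i}=\int_\Om u\,(1-u/\beta_0)_+\,.
\]
The conclusion follows from $t\le2\,t\,(1-t/\beta_0)_++C\,V(t)$ on $[0,1]$.
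\end{proof}

\section{Existence and convergence of minimizers (Proof of Theorem \ref{theorem main})}\label{section proof}

For $R$ such that $\wire\subset B_R$, we write $\chi_R(x)=\min\{1,(|x|-R)_+\}$ and $A_R=B_{R+1}\setminus B_R$.

\begin{proof}[Proof of conclusion (i)]
{\it Step one}: We find a spanning limit. Let $K$ be given by Lemma \ref{lemma good pair} at volume zero. The density $(1-\dist(\cdot,K)/r)_+$ is $\de$-spanning, has finite energy, and has volume less than $v$ for small $r$. So $\Upsilon:=\Upsilon(v,\e,\de)$ is finite by \eqref{refill}.

A minimizing sequence $\{u_k\}_k$ is bounded in $W^{1,2}(\Om)$. Along a subsequence, $u_k\to u$ a.e.\ and weakly in $W^{1,2}(\Om)$, and $|\nabla u_k|$ converges weakly in $L^2(\Om)$. Hence $|\nabla u_k|\,\L^{n+1}\weakstar\mu\ll\L^{n+1}$. For each $c>0$, the set $\{\theta^n_*(\mu)\ge c\}$ is locally $\H^n$-finite by \eqref{density}. It is therefore $\mu$-null, and thus $\H^n$-null by \eqref{density} again. Theorem \ref{theorem closure}, applied with $w_k=u_k$ and $a_k=t\in(1/2,\de)$, now shows that $u$ is $\de$-spanning. By lower semicontinuity, $\E_\e(u)\le\Upsilon$ and $m:=v-\V(u)\ge0$.

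\medskip

\noindent{\it Step two}: We prove that $m=0$, so that $u$ is a minimizer. Suppose that $m>0$, and extend $b_k=\chi_Ru_k$ by zero to $\R^{n+1}$. Then $\liminf_k\V(b_k)\ge v-\V(u;\Om\cap B_{R+1})\ge m$. By the first inequality in \eqref{Theta}, $\liminf_k\E_\e(b_k)\ge\Theta(m,\e)$. On the other hand, $W(t)\le C\,t^2$ gives
\[
\E_\e(b_k)\le\E_\e(u_k;\Om\setminus B_R)+C(\e)\int_{A_R}\big(u_k^2+u_k\,|\nabla u_k|\big)\,.
\]
Letting $k\to\infty$ we get, with $C'$ independent of $R$,
\[
\Upsilon\ge\E_\e(u;\Om\cap B_R)+\Theta(m,\e)-C'\,\|u\|_{L^2(A_R)}\,.
\]
Letting $R\to\infty$ we get $\Upsilon\ge\E_\e(u)+\Theta(m,\e)$. This contradicts Theorem \ref{theorem droplet}.

\medskip

\noindent{\it Step three}: We prove \eqref{EL} for any minimizer $u$. Let $f_s$ and $g_t$ be the flows of two compactly supported fields $X$ and $Y$ tangent to $\pa\Om$. The densities $u\circ(g_t\circ f_s)^{-1}$ are $\de$-spanning. By a change of variables, their energy and volume are smooth in $(s,t)$. The $s$-derivatives of $2\,\E_\e$ and $\V$ at $(0,0)$ are the two integrals in \eqref{EL}. If $\int_\Om V(u)\,\Div Y\ne0$ for some $Y$, the Lagrange multiplier rule gives \eqref{EL}, with $\lambda$ determined by $Y$. Otherwise $u$ is constant on each component of $\Om$, and both integrals in \eqref{EL} vanish by the divergence theorem.
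\end{proof}

\begin{proof}[Proof of conclusions (ii), (iii) and (iv)]
We treat the two limits together, setting $\de_0=1$ in (ii) and $v_0=0$ in (iii). Let $a=\Phi(\de_0)\in(0,1]$ and $w_j=\Phi(u_j)$.

\medskip

\noindent{\it Step one}: We find a limit film. By \eqref{upper}, the energies $\E_{\e_j}(u_j)$ are bounded. By \eqref{MM} and $\int_\Om W(u_j)\to0$, along a subsequence $u_j\to1_E$ a.e.\ and $|\nabla w_j|\,\L^{n+1}\weakstar\mu$. Here $|E|\le v_0$ and $\mu\ge\H^n\mres(\Om\cap\pa^*E)$. Set
\[
K=(\Om\cap\pa^*E)\cup\big\{x\in\Om\cap E^\zero:\theta^n_*(\mu)(x)\ge2\,a\big\}\,.
\]
Apply Theorem \ref{theorem closure} with $a_j=\Phi(t_j)$, where $t_j\in(1/2,\de_j)$ and $t_j\to\de_0$. The set $S$ that it produces is $\H^n$-equivalent to $K\cup E^\one$. So $(K,E)$ is a competitor for $\Pbk(|E|)$, and by \eqref{density}
\begin{equation}\label{lower}
\mu\ge a\,\mu_{K,E}\,.
\end{equation}

\noindent{\it Step two}: We prove that $|E|=v_0$. Suppose that $m=v_0-|E|>0$. Then we are in case (ii), and $a=1$. The sharp Sobolev inequality in $W^{1,1}(\R^{n+1})$, applied to $\chi_Rw_j$, gives
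\[
I\big(\V(u_j;\Om\setminus B_{R+1})\big)\le\int_{\Om\setminus B_R}|\nabla w_j|+\int_{A_R}w_j\,.
\]
Since $\V(u_j;\Om\setminus B_{R+1})\to v_0-|E\cap B_{R+1}|\ge m$, we deduce from \eqref{MM} that
\[
\liminf_{j\to\infty}\E_{\e_j}(u_j)\ge\mu(\Om\cap B_R)+I(m)-|E\cap A_R|\,.
\]
As $R\to\infty$, the right-hand side tends to $\mu(\Om)+I(m)$, which is at least $\Pbk(v_0-m)+I(m)$ by \eqref{lower}. This contradicts \eqref{strict upper}.

\medskip

\noindent{\it Step three}: We conclude. By step two, \eqref{lower}, \eqref{MM} and \eqref{upper},
\[
a\,\Pbk(v_0)\le a\,\mu_{K,E}(\Om)\le\mu(\Om)\le\liminf_{j\to\infty}\int_\Om|\nabla w_j|\le\limsup_{j\to\infty}\E_{\e_j}(u_j)\le a\,\Pbk(v_0)\,.
\]
So equality holds throughout. In particular $(K,E)$ minimizes $\Pbk(v_0)$, $\mu=a\,\mu_{K,E}$, and $\Upsilon(v_j,\e_j,\de_j)\to a\,\Pbk(v_0)$. By \eqref{MM} we also get
\[
\int_\Om\Big(\sqrt{\e_j}\,|\nabla u_j|-\sqrt{W(u_j)/\e_j}\Big)^2\to0\,.
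\]
Hence $\frac12\,{\rm ac}_{\e_j}(u_j)\,\L^{n+1}\mres\Om\weakstar a\,\mu_{K,E}$, and both limits in (iv) equal $a\,\Pbk(v_0)$. The numerical limits do not depend on the subsequence, so they hold for the whole sequence.

In case (iii) we have $|E|=0$, so $\mu_{K,E}=2\,\H^n\mres K$ and $\H^n(K)=\ell$. By Theorem \ref{theorem MNR1}-(c), $K$ is $\H^n$-equivalent to a minimizer $S$ of $\ell$.

In case (ii), dominated convergence gives $u_j\to1$ in $L^1(E)$ and $\V(u_j;E)\to|E|=v_0$. Thus $\V(u_j;\Om\setminus E)\to0$, and Corollary \ref{corollary tails} gives $\int_{\Om\setminus E}u_j\to0$. Therefore $u_j\to1_E$ in $L^1(\Om)$.
\end{proof}

\end{document}
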